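\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\para}[1]{\medbreak\refstepcounter{thm}\noindent{\bfseries\thethm\ #1.}\enspace\ignorespaces}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathscr B}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}\scshape\LARGE
Tame types are covers: a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$. The smooth complex representations of $G$ fall into Bernstein blocks, one for each inertial class of cuspidal pairs, and the types of Bushnell and Kutzko \cite{BK} describe these blocks by means of Hecke algebras. For tame groups, types were constructed by Kim and Yu. Their main theorem \cite[Theorem 7.5]{KY} says that the construction of \cite{Yu}, performed with generic embeddings of buildings, yields a $G$-cover of a supercuspidal type of a Levi subgroup, and therefore a type. The hard point is that the maps to Jacquet modules are injective on an isotypic subspace.

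The proof in \cite{KY}, which draws on \cite{Kim,MP} and is adapted to modular coefficients in \cite[Appendix B]{CF}, is an induction on the length of the twisted Levi sequence. It starts from the depth-zero theorem of Moy and Prasad \cite[Proposition 6.7]{MP}. Each step contains a second induction, for which one builds an auxiliary Heisenberg group, polarizes it, and proves a non-vanishing lemma for its representations.

Here we prove the same theorem (Theorem \ref{main}) by treating all depths at once. The proof of injectivity uses neither the depth-zero theorem nor any representation theory of Heisenberg groups or of finite reductive groups. Apart from Bruhat--Tits theory, its only input is the non-degeneracy of Yu's commutator pairing, without which the types could not be defined. We cut one apartment into cells $C$, each carrying an idempotent $e_C$. Suppose that $C$ and $D$ are adjacent, $v=e_Cv$ and $e_Dv=0$. Then $0=e_Ce_Dv$ is an average of vectors $e_Cuv$. The Bruhat decomposition and an induction on the codimension of $C$ show that each of these is $0$, except for the obvious ones, which equal $v$. So $v=0$.

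This scheme of induction is modelled on the argument of Howlett and Lehrer \cite{HL} for finite reductive groups. The closest earlier work is that of Dat \cite[\S\S5, 9]{Dat}, who extended their theorem to smooth integral models and indicated how to apply it to Yu's characters. What we add is a way to run the argument directly on the cells, with no integral models and no appeal to Yu's intertwining theorem. Sliding a point along a line to reach the Jacquet module comes from \cite{MP,KY}. Identities like \eqref{between} below are basic in \cite{MS}. Related hyperplane arrangements and systems of idempotents appear in \cite{AFMO} and \cite{DF}.

\section{Notation and conventions}

\para{Generic characters}\label{setup}
Unexplained notation is that of \cite{Yu}, and an $F$-group is denoted by the same letter as its group of $F$-points. As in \cite[\S7]{KY}, the group $G$ splits over a tame extension, and the residue characteristic $p$ is odd and is not a torsion prime for the dual root datum of $G$. We fix
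\begin{itemize}
\item a tame twisted Levi sequence $G^0\subset\cdots\subset G^d=G$, and embeddings of extended buildings $\sB(G^0)\subset\cdots\subset\sB(G^d)$;
\item real numbers $0<r_0<\cdots<r_{d-1}$, and we put $s_i=r_i/2$ and $s_{-1}=0$;
\item quasi-characters $\phi_i$ of $G^i$ for $0\le i\le d$, such that for $i<d$, $\phi_i$ is $G^{i+1}$-generic of depth $r_i$ relative to every point of $\sB(G^i)$.
\end{itemize}

Let $S$ be a maximal $F$-split torus of $G^0$, with apartment $A\subset\sB(G^0)$ and normalizer $\cN$ in $G^0$. Choose a maximal torus $T\supset S$ of $G^0$, split over a tame Galois extension $E$, with $A\subset A(G,T,E)$ \cite[\S2]{Yu}. Put $\Phi=\Phi(G,T,E)$.

\para{Decompositions}\label{dec}
For $\lambda\in X_*(S)\otimes\bbR$, the roots that are positive, zero and negative on $\lambda$ define $F$-subgroups $U_\lambda$, $L_\lambda\supset T$ and $U_{-\lambda}$ of $G$. Multiplication $U_\lambda\times L_\lambda\times U_{-\lambda}\to G$ is injective. A subgroup $\Gamma$ of $G$ \emph{decomposes} (for $\lambda$) if $\Gamma=(\Gamma\cap U_\lambda)(\Gamma\cap L_\lambda)(\Gamma\cap U_{-\lambda})$.

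Suppose that $\Gamma_1$ normalizes $\Gamma_2$ and that both decompose. Then $\Gamma_1\Gamma_2$ decomposes, and
\begin{equation}\label{prod}
\Gamma_1\Gamma_2\cap Q=(\Gamma_1\cap Q)(\Gamma_2\cap Q)\qquad\text{for }Q=U_\lambda,\ L_\lambda,\ U_{-\lambda}.
\end{equation}
To see this, write $\Gamma_1\Gamma_2=(\Gamma_1\cap U_\lambda)\Gamma_2(\Gamma_1\cap L_\lambda)(\Gamma_1\cap U_{-\lambda})$, expand $\Gamma_2$, move $\Gamma_1\cap L_\lambda$ past $\Gamma_2\cap U_{-\lambda}$, and use the injectivity of multiplication.

\para{Facts from Bruhat--Tits theory}\label{BT}
Let $x,z\in A$.

(a) Let $f$ be a Galois-invariant concave function on $\Phi\cup\{0\}$ with $f(0)>0$. Then $G(E)_{x,f}$ is the product of $T(E)_{f(0)}$ and the groups $U_a(E)_{x,f(a)}$, in any order and with unique factorization \cite[6.4.48]{BT}. By uniqueness, the three components of an $F$-point are $F$-points. So $G_{x,f}=G\cap G(E)_{x,f}$ decomposes for every $\lambda$.

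(b) The group $G^0_{x,0+}$ determines the facet of $x$ in $\sB(G^0)$, and hence $G^0_{x,0}$. If this facet contains $x\pm\epsilon\lambda$ for some $\epsilon>0$, then $G^0_{x,0}=(L_\lambda\cap G^0)_{x,0}\,G^0_{x,0+}$, since the two parahoric subgroups have the same reductive quotient.

(c) If $G^0_{x,0}\subset G^0_{z,0}$, then $G^0_{x,0}$ is the inverse image of a parabolic subgroup of $G^0_{z,0}/G^0_{z,0+}$. So it is its own normalizer in $G^0_{z,0}$, and we have the Bruhat decomposition $G^0_{z,0}=G^0_{x,0}(\cN\cap G^0_{z,0})G^0_{x,0}$.

\para{Yu's groups}\label{groups}
We recall the following from \cite[\S\S1--4]{Yu}. For $x\in A$, put
\[
H_x=G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+},\quad
J_x=G^0_{x,0+}G^1_{x,s_0}\cdots G^d_{x,s_{d-1}},\quad
\cK_x=G^0_{x,0}J_x.
\]
Then $H_x\subset J_x$ are normal pro-$p$ subgroups of $\cK_x$, and $J_x/H_x$ is abelian. For $0\le i<d$, put
\[
J^{i+1}_x=(G^i,G^{i+1})_{x,(r_i,s_i)},\quad
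J^{i+1}_{x,+}=(G^i,G^{i+1})_{x,(r_i,s_i+)},\quad
R^i_x=(G^i,G)_{x,(r_i+,s_i+)}.
\]
These three groups are normalized by $G^i_{x,0}$. They are of the form $G_{x,f}$ in \ref{BT}(a), as are $H_x$, $J_x$ and $G^i_{x,0+}$. We have $J_x=G^0_{x,0+}J^1_x\cdots J^d_x$ and $J^i_x\cap H_x=J^i_{x,+}$.

For $i<d$, let $\hat\phi_i$ be the character of $G^i_{x,0}G_{x,s_i+}=G^i_{x,0}R^i_x$ that equals $\phi_i$ on $G^i_{x,0}$ and is trivial on $R^i_x$. Put $\hat\phi_d=\phi_d$ and $\theta_x=\prod_{i=0}^d\hat\phi_i|H_x$. None of these objects depends on $T$, so conjugation by $n\in\cN$ carries those at $x$ to those at $nx$.

Until \S\ref{types}, the genericity of the $\phi_i$ is used only through \cite[Lemma 11.1]{Yu}, where $[a,b]=aba^{-1}b^{-1}$:
\begin{equation}\label{nondeg}
\text{the pairing $\hat\phi_i([a,b])$ on the $\mathbb F_p$-space $J^{i+1}_x/J^{i+1}_{x,+}$ is non-degenerate.}
\end{equation}

\section{Cells and idempotents}

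\para{Cells}\label{cells}
Let $\alpha$ be an affine root of $(G,T,E)$, and let $i$ be the least index such that its gradient is a root of $G^i$. Put $\psi_\alpha=\alpha|A-s_{i-1}$. In the description \ref{BT}(a) of $H_x$, the affine root group of $\alpha$ occurs exactly when $\psi_\alpha(x)>0$. The same holds for $J_x$, with $\ge$ in place of $>$ if $i\geq1$.

Let $\Psi$ be the set of all $\psi_\alpha$. Its non-constant members define a locally finite hyperplane arrangement in $A$, whose facets we call \emph{cells}. Thus $x$ and $x'$ lie in the same cell when every $\psi\in\Psi$ has the same sign ($+$, $0$ or $-$) at both. Equivalently, the analogues of $H_x$ and $\cK_x$ over $E$ agree with those at $x'$ \cite[6.4.9]{BT}. Therefore $\cN$ permutes the cells.

The groups $H_x$, $J_x$ and, by \ref{BT}(b), $G^0_{x,0}$ and $\cK_x$ depend only on the cell $C$ of $x$, so we may index them by $C$. If a cell $Z$ lies in the closure $\bar C$, then $H_Z\subset H_C$, $G^0_{C,0}\subset G^0_{Z,0}$ and $\cK_C\subset\cK_Z$. This is seen factor by factor, on taking $x\in C$ close to a point of $Z$.

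\begin{lemma}\label{line}
Let $x$ and $x'=x+\lambda$ be points of $A$.
\begin{itemize}
\item[\rm(a)] $J_x\cap U_\lambda\subset H_{x'}$ and $J_{x'}\cap U_{-\lambda}\subset H_x$. Also $H_x\cap L_\lambda=H_{x'}\cap L_\lambda$ and $J_x\cap L_\lambda=J_{x'}\cap L_\lambda$.
\item[\rm(b)] $\theta_x$ is trivial on $H_x\cap U_{\pm\lambda}$, and $\theta_x=\theta_{x'}$ on $H_x\cap H_{x'}$.
\item[\rm(c)] If the cells of $x$ and $x'$ have the same affine span, then $\cK_x=(\cK_x\cap\cK_{x'})H_x$ and $\cK_x\cap U_\lambda\subset H_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) holds because $\psi_\alpha(x')=\psi_\alpha(x)+\langle a,\lambda\rangle$, where $a$ is the gradient of $\alpha$.

(b) Each $\phi_i$ is trivial on $G^i\cap U_{\pm\lambda}$, whose elements have $S$-conjugates arbitrarily close to $1$. Let $i<d$ and $h\in H_x\cap Q$, with $Q$ as in \eqref{prod}. Since $H_x\subset G^i_{x,0+}R^i_x$, we can write $h=gr$ with $g\in G^i_{x,0+}\cap Q$ and $r\in R^i_x\cap Q$. Then $\hat\phi_i(h)=\phi_i(g)$. If $Q=U_{\pm\lambda}$, this value is $1$. If $Q=L_\lambda$, it is the same at $x$ and $x'$, because the groups $G^i_{x,0+}\cap Q$ and $R^i_x\cap Q$ are. As $H_x\cap H_{x'}$ decomposes, (b) follows.

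(c) For small $\epsilon>0$ the points $x\pm\epsilon\lambda$ lie in the cell of $x$, so $J_x\cap U_{\pm\lambda}\subset H_x$ by (a). With \ref{BT}(b) this gives $\cK_x=\Gamma H_x$, where $\Gamma=(L_\lambda\cap G^0)_{x,0}(J_x\cap L_\lambda)$. The group $\Gamma$ does not change when $x$ is replaced by $x'$, so it lies in $\cK_{x'}$. Since $\Gamma\subset L_\lambda$, the last assertion follows from \eqref{prod}.
\end{proof}

\para{Idempotents}
Fix a smooth representation $V$ of $G$. Haar measures on compact groups will have total mass $1$. The projection of $V$ onto its $(H_x,\theta_x)$-isotypic subspace is
\[
e_x=\int_{H_x}\theta_x(h)^{-1}h\,dh .
\]
By Lemma \ref{line}(b), $\theta_x$ and $e_x$ depend only on the cell of $x$. We have $ne_Cn^{-1}=e_{nC}$ for $n\in\cN$. Decomposing $H_{x+\lambda}$ and applying Lemma \ref{line}(a),(b), we get
\begin{equation}\label{avg}
e_{x+\lambda}v=\int_{H_{x+\lambda}\cap U_\lambda}uv\,du\qquad\text{for }v\in e_xV.
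\end{equation}
Say that a cell $B$ is \emph{between} $C$ and $D$ if every $\psi\in\Psi$ that is positive on $B$ is positive on $C$ or on $D$. This is so, for example, if $B$ meets a segment from $C$ to $D$.

\begin{lemma}
If $B$ is between $C$ and $D$, then
\begin{equation}\label{between}
e_De_Be_C=e_De_C.
\end{equation}
\end{lemma}

\begin{proof}
Take $x\in C$ and $x+\lambda\in D$. If $\psi$ is positive on $B$, then the larger of $\psi(x)$ and $\psi(x+\lambda)$ is positive. Hence $H_B\cap U_\lambda\subset H_D$, while $H_B\cap L_\lambda$ and $H_B\cap U_{-\lambda}$ lie in $H_C$. So $H_B=(H_B\cap H_D)(H_B\cap H_C)$, and Lemma \ref{line}(b) gives $e_Dhe_C=\theta_B(h)e_De_C$ for all $h\in H_B$. Now integrate against $\theta_B^{-1}$.
\end{proof}

\section{Intertwining near a cell}

Both lemmas of this section are known in substance; the second is an easy local form of \cite[Theorem 9.4]{Yu}. We derive them from \eqref{nondeg}.

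\begin{lemma}\label{pairing}
The group $\cK_x$ normalizes $\theta_x$, and so commutes with $e_x$. The pairing $\langle a,b\rangle=\theta_x([a,b])$ on $J_x/H_x$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $i<d$. The group $\Gamma=G^i_{x,0+}G_{x,s_i+}$ contains $H_x$ and every $J^k_x$ with $k\ne i+1$. Both $\Gamma$ and $G^0_{x,0}$ lie in the domain of $\hat\phi_i$, and the commutator relations \cite[6.4.44]{BT} give $[J^{i+1}_x,\Gamma]\subset R^i_x\subset\ker\hat\phi_i$. Hence $\cK_x$ normalizes $\hat\phi_i|H_x$, and $\hat\phi_i$ is trivial on $[J^k_x,J^l_x]$ unless $k=l=i+1$. So the surjection $\bigoplus_kJ^k_x/J^k_{x,+}\to J_x/H_x$ pulls $\langle\ ,\ \rangle$ back to the orthogonal sum of the pairings \eqref{nondeg}.
\end{proof}

\begin{lemma}\label{inter}
Let $C$ and $Z\subset\bar C$ be cells, and let $g\in\cK_Z$. If $e_Cge_C\ne0$, then $g\in\cK_Cn\cK_C$ for some $n\in\cN\cap G^0_{Z,0}$.
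\end{lemma}

\begin{proof}
By \ref{BT}(c) we may assume that $g=nj$, with $n\in\cN\cap G^0_{Z,0}$ and $j\in J_Z$. Put $B=n^{-1}C$. Then $Z\subset\bar B$ and $e_Bje_C\neq0$, and it is enough to show that $j\in\cK_B\cK_C$.

Let $\sV=J_Z/H_Z$, and let $\sW_B$ and $\sW_C$ be the subspaces $(H_B\cap J_Z)/H_Z$ and $(H_C\cap J_Z)/H_Z$. For $h\in H_B\cap H_C\cap J_Z$, Lemma \ref{line}(b) gives
\[
\theta_B(h)\,e_Bje_C=e_Bhje_C=e_Bj[j^{-1},h]he_C=\langle j^{-1},h\rangle\,\theta_B(h)\,e_Bje_C .
\]
So the image of $j$ lies in $(\sW_B\cap\sW_C)^\perp=\sW_B^\perp+\sW_C^\perp$. It remains to see that $\sW_C^\perp$ lies in the image of $\cK_C\cap J_Z$; the same argument will apply to $B$.

Take $z\in Z$ and $z+\lambda\in C$. Then $\sV=\sV_++\sV_0+\sV_-$, where the summands are the images of $J_Z\cap U_\lambda$, $J_Z\cap L_\lambda$ and $J_Z\cap U_{-\lambda}$. We have $\sV_\pm\perp(\sV_\pm+\sV_0)$, since the commutators in question lie in $H_Z\cap U_{\pm\lambda}\subset\ker\theta_Z$. If $a_++a_0+a_-$ is orthogonal to $\sV_+$, then $a_-$ is therefore orthogonal to all of $\sV$, and so vanishes. By Lemma \ref{line}(a), $\sV_+\subset\sW_C$. Hence $\sW_C^\perp\subset\sV_++\sV_0$, and by the same lemma this lies in the image of $J_C\cap J_Z$.
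\end{proof}

\section{Injectivity for linear characters}

\begin{thm}\label{key}
If the cells $C$ and $D$ have the same affine span, then $e_D$ is injective on $e_CV$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the span. We argue by induction on its codimension in $A$, so we assume the theorem for all cells of larger dimension, if there are any.

A general segment from $C$ to $D$ meets no cell of codimension $\ge2$ in $\Lambda$. If $C=C_0,\ldots,C_m=D$ are the open cells of $\Lambda$ that it meets, in order, then $e_De_C=e_{C_m}\cdots e_{C_0}$ by \eqref{between}. So we may suppose that $C$ and $D$ are the two cells of $\Lambda$ on either side of a cell $Z$ of codimension one in $\Lambda$. Put
\[
X=\{v\in e_CV: e_Dv=0\}.
\]
This space is stable under $H_C$ and under $\cK_C\cap\cK_D$. By Lemma \ref{line}(c), it is stable under $\cK_C$.

\smallskip
(i) \emph{If $B\ne C$ is a cell with $Z\subset\bar B$ and $\dim B=\dim C$, then $e_BX=0$.}

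If $B\subset\Lambda$, then $B=D$ and there is nothing to prove. Otherwise let $C'$ be the cell entered on moving slightly from a point of $C$ towards a point of $B$. The sign of $\psi\in\Psi$ on $C'$ is its sign on $C$ if that is non-zero, and its sign on $B$ if not. Define $D'$ likewise from $D$ and $B$. The same functions $\psi$ vanish on $C$ and on $D$. Hence $C'$ and $D'$ have the same span, which is strictly larger than $\Lambda$. The signs also show that $C'$ and $D$ are both between $C$ and $D'$, and that $C'$ is between $C$ and $B$. For $v\in X$, \eqref{between} now gives
\[
e_{D'}e_{C'}v=e_{D'}v=e_{D'}e_Dv=0 .
\]
By induction $e_{C'}v=0$, and so $e_Bv=e_Be_{C'}v=0$.

\smallskip
(ii) \emph{If $g\in\cK_Z$ and $g\notin\cK_C$, then $e_CgX=0$.}

By Lemma \ref{inter} and the stability of $X$, we may assume that $g=n\in\cN\cap G^0_{Z,0}$. As $n\notin G^0_{C,0}$, it does not normalize $G^0_{C,0}$, by \ref{BT}(c). Thus $n^{-1}C\neq C$. Since $n$ fixes $Z$, (i) applies to $n^{-1}C$, and $e_CnX=ne_{n^{-1}C}X=0$.

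\smallskip
Finally, take $x\in C$ and $x+\lambda\in D$, and put $N=H_D\cap U_\lambda\subset\cK_Z$. Let $v\in X$. The open subgroup $N\cap\cK_C$ of $N$ fixes $v$, by Lemma \ref{line}(b),(c). By \eqref{avg} and (ii),
\[
0=e_Ce_Dv=\int_Ne_Cuv\,du=\vol(N\cap\cK_C)\,v .
\]
Hence $X=0$.
\end{proof}

\begin{cor}\label{jacquet}
Let $y\in A$ and $U=U_\lambda$, and suppose that $\cK_y\cap U\subset H_y$. Then the map from $V$ to its Jacquet module $V_U$ is injective on $e_yV$.
\end{cor}

\begin{proof}
Let $v\in e_yV$ have image $0$ in $V_U$, so that its average over any sufficiently large compact open subgroup of $U$ is $0$. For $t>0$, \eqref{avg} says that $e_{y+t\lambda}v$ is the average of $v$ over $H_{y+t\lambda}\cap U$. For small $t$ this group lies in $\cK_y\cap U=H_y\cap U$, so $e_{y+t\lambda}v=v$. As $t\to\infty$ these groups exhaust $U$, so $e_{y+t\lambda}v=0$ for large $t$.

For $t$ outside a discrete set, the only $\psi\in\Psi$ vanishing at $y+t\lambda$ are those vanishing on the whole line $y+\bbR\lambda$. The cells of these points therefore have the same span. Theorem \ref{key}, applied to one small and one large such $t$, gives $v=0$.
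\end{proof}

\begin{rem}
For $d=0$ we have reproved the injectivity in \cite[Proposition 6.7]{MP}. For $d>0$ there is a reason, besides brevity, not to cross a wall one depth at a time. Let $G=\GL_3$, let $G^0=\GL_2\times\GL_1$ with $\GL_2$ in rows and columns $1,3$, let $r_0=2$, and let $z$ be the standard vertex. A vector of $e_zV$ fixed by the root subgroups $U_{12,z,1}$, $U_{23,z,1}$ and $U_{31,z,0}$ is also fixed by $U_{32,z,1}$. This group pairs non-trivially with $U_{23,z,1}$, so the vector is zero. Thus a non-zero average over the positive-depth directions need not keep its invariance under the depth-zero group. Claim (iv) in the proof of \cite[Theorem 6.3]{KY} therefore needs modification when walls of different depths are met simultaneously. The question does not arise above.
\end{rem}

\section{Construction of types}\label{types}

\para{The datum}
A datum in the sense of \cite[7.2]{KY} consists of $(G^i)$, $(r_i)$ and $(\phi_i)$ as in \ref{setup}, together with the following.
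\begin{itemize}
\item A Levi subgroup $M^0$ of $G^0$. We write $M^i$ for the centralizer in $G^i$ of the maximal split central torus of $M^0$, and $M=M^d$.
\item A point $y\in\sB(M^0)$ such that $M^0_{y,0}$ is a maximal parahoric subgroup.
\item A compact open subgroup $K_{M^0}$ of $M^0$ in which $M^0_{y,0}$ is a normal subgroup, and an irreducible representation $\rho_{M^0}$ of $K_{M^0}/M^0_{y,0+}$ containing a cuspidal representation of $M^0_{y,0}/M^0_{y,0+}$.
\item Embeddings $\sB(M^i)\subset\sB(M^{i+1})$ and $\sB(M^i)\subset\sB(G^i)$, forming a commutative diagram with those of \ref{setup}, which are \emph{generic} at $y$.
\end{itemize}
Genericity means that, for $0\le i\le d$, we have $U_{a,y,s_{i-1}}=U_{a,y,s_{i-1}+}$ for each relative root $a$ of $G^i$ that is not a root of $M^i$. Here roots are taken for a maximal split torus of $M^i$ whose apartment contains $y$. These groups and $M^i_{y,s_{i-1}}$ generate $G^i_{y,s_{i-1}}$, so
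\begin{equation}\label{generic}
G^i_{y,s_{i-1}}=M^i_{y,s_{i-1}}G^i_{y,s_{i-1}+}\qquad(0\le i\le d).
\end{equation}
We choose $S\subset M^0$ so that $y\in A$. Then $T\subset M^0$, and $S$ contains the maximal split central torus of $M$. Hence every parabolic subgroup of $G$ with Levi factor $M$ is $MU_\lambda$ for some $\lambda$ with $L_\lambda=M$.

\para{The construction}\label{construction}
The group $K_{M^0}$ fixes $y$. Put
\[
K^i=K_{M^0}G^0_{y,0}G^1_{y,s_0}\cdots G^i_{y,s_{i-1}},\qquad
K^i_M=K_{M^0}M^1_{y,s_0}\cdots M^i_{y,s_{i-1}} .
\]
We recall the representations $\rho_i$ of $K^i$ from \cite[\S\S4, 11]{Yu} and \cite[7.4]{KY}. By \eqref{generic}, $K^0/G^0_{y,0+}=K_{M^0}/M^0_{y,0+}$. Let $\rho_0$ be the inflation of $\rho_{M^0}$ to $K^0$, twisted by $\phi_0$.

For $i\ge1$ we have $K^i=K^{i-1}J^i_y$. Let $\sV_i=J^i_y/J^i_{y,+}$ with the pairing \eqref{nondeg}, and let $\sV_i^\sharp=\sV_i\times\mu_p$ be its Heisenberg group, on which $\Sp(\sV_i)$ acts through the first factor. Yu's special isomorphism \cite[Proposition 11.4]{Yu} gives a $K^{i-1}$-equivariant homomorphism $\nu_i:J^i_y\to\sV_i^\sharp$ that lifts the projection to $\sV_i$ and equals $\hat\phi_{i-1}$ on $J^i_{y,+}$. Let $\omega_i$ be the pull-back of the Weil--Heisenberg representation along the resulting map $K^{i-1}\ltimes J^i_y\to\Sp(\sV_i)\ltimes\sV_i^\sharp$. Then
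\begin{equation}\label{rho}
\rho_i(kj)=\phi_i(kj)\,\rho_{i-1}(k)\otimes\omega_i(k,j)\qquad(k\in K^{i-1},\ j\in J^i_y).
\end{equation}
The restriction $\rho_d|H_y$ is $\theta_y$-isotypic \cite[Proposition 4.4]{Yu}.

For $i<d$, the character $\phi_i|M^i$ is $M^{i+1}$-generic. Indeed, condition GE1 is inherited root by root, and it implies GE2 by our hypothesis on $p$ \cite[Lemma 8.1]{Yu}. So the same recipe applies to $(M^i)$. It produces objects $J^i_M=J^i_y\cap M$, $J^i_{M,+}=J^i_{y,+}\cap M$, $\nu^M_i$ and $\omega^M_i$, and irreducible representations $\rho^M_i$ of $K^i_M$. Write
\[
\sT^i=(K^i,\rho_i),\qquad\sT^i_M=(K^i_M,\rho^M_i).
\]
The center of $M^0$ is anisotropic modulo that of $M^i$, so $\sT^i_M$ is one of Yu's supercuspidal types (\cite[\S15]{Yu}, \cite[Theorem 3.1]{Fi}). That is, it is an $\mathfrak S_i$-type for a finite set $\mathfrak S_i$ of supercuspidal inertial classes of $M^i$, which is a singleton if $K_{M^0}$ is the full fixer of $y$ in $M^0$. Let $\mathfrak S_i(G^i)$ be the corresponding set of inertial classes of $G^i$.

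\para{Covers}
We use the same definition as \cite[4.2]{KY}, which is that of \cite{BK} as reformulated in \cite{Bl}. A pair $(K,\rho)$ is a \emph{$G$-cover} of $(K_M,\rho_M)$ if the following hold whenever $MU$ and $M\bar U$ are opposite parabolic subgroups with Levi factor $M$:
\begin{itemize}
\item[(C1)] $K\cap M=K_M$ and $K=(K\cap U)K_M(K\cap\bar U)$;
\item[(C2)] $\rho$ is trivial on $K\cap U$ and $K\cap\bar U$, and $\rho|K_M\simeq\rho_M$;
\item[(C3)] for every smooth representation $V$ of $G$, the map $V\to V_U$ is injective on the $\rho$-isotypic subspace.
\end{itemize}

\begin{thm}[{Kim--Yu \cite[Theorem 7.5]{KY}}]\label{main}
For $0\le i\le d$, the pair $\sT^i$ is a $G^i$-cover of $\sT^i_M$, and is therefore an $\mathfrak S_i(G^i)$-type.
\end{thm}

\begin{proof}
A $G^i$-cover of an $\mathfrak S_i$-type is an $\mathfrak S_i(G^i)$-type \cite[Theorem 8.3]{BK}, so only the first assertion needs proof. After truncating the datum, it is enough to treat $\sT^d$. Write $K=K^d$, $K_M=K^d_M$, $U=U_\lambda$ and $\bar U=U_{-\lambda}$.

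The subgroup $H_y$ is normal in $K$, and $K=K_MH_y$ by \eqref{generic}. Also $H_y\cap M\subset K_M$. So \eqref{prod} gives (C1), and shows that $K\cap U$ and $K\cap\bar U$ lie in $H_y$. Since $\rho_d|H_y$ is $\theta_y$-isotypic, $\rho_d$ is trivial on these two groups by Lemma \ref{line}(b), and the $\rho_d$-isotypic subspace of $V$ lies in $e_yV$. As $\cK_y\subset K$, Corollary \ref{jacquet} gives (C3).

It remains to show that $\rho_d|K_M\simeq\rho^M_d$. We have $\rho_0|K_{M^0}=\rho_0^M$, so by \eqref{rho} it suffices to show that each $\omega_i$ restricts to $\omega^M_i$ (compare the treatment of special isomorphisms in \cite{HM}). The group $J^i_y$ decomposes, and its intersections with $U$ and $\bar U$ lie in $J^i_y\cap H_y=J^i_{y,+}$. Hence $J^i_M/J^i_{M,+}=\sV_i$. The pairings agree, because $\hat\phi_{i-1}$ restricts to its analogue for $M$.

The homomorphisms $\nu_i|J^i_M$ and $\nu^M_i$ lift the same projection and agree on $J^i_{M,+}$, so they differ by a character $\sV_i\to\mu_p$. Both are $K^{i-1}_M$-equivariant, so this character is given by pairing with a vector $w\in\sV_i$ fixed by $K^{i-1}_M$. The two maps $K^{i-1}_M\ltimes J^i_M\to\Sp(\sV_i)\ltimes\sV_i^\sharp$ are then conjugate under $(w,1)\in\sV_i^\sharp$, and the two pull-backs are isomorphic. This completes the proof of (C2).
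\end{proof}

\begin{thebibliography}{AFMO}
\bibitem[AFMO]{AFMO} J.D. Adler, J. Fintzen, M. Mishra and K. Ohara: {\it Structure of Hecke algebras arising from types}, {\tt arXiv:2408.07801}; {\it Reduction to depth zero for tame $p$-adic groups via Hecke algebra isomorphisms}, {\tt arXiv:2408.07805}.
\bibitem[Bl]{Bl} C. Blondel: {\it Crit\`ere d'injectivit\'e pour l'application de Jacquet}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 325} (1997), 1149--1152.
\bibitem[BT]{BT} F. Bruhat and J. Tits: {\it Groupes r\'eductifs sur un corps local}, Publ. Math. IH\'ES {\bf 41} (1972), 5--251.
\bibitem[BK]{BK} C.J. Bushnell and P.C. Kutzko: {\it Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. {\bf 77} (1998), 582--634.
\bibitem[CF]{CF} S. Cotner and T. Feng: {\it Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, {\tt arXiv:2609.16387}.
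\bibitem[Da]{Dat} J.-F. Dat: {\it Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu {\bf 8} (2009), 261--333.
\bibitem[DF]{DF} J.-F. Dat and J. Fintzen: {\it Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, {\tt arXiv:2602.12333}.
\bibitem[Fi]{Fi} J. Fintzen: {\it On the construction of tame supercuspidal representations}, Compos. Math. {\bf 157} (2021), 2733--2746.
\bibitem[HaMu]{HM} J. Hakim and F. Murnaghan: {\it Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. IMRP (2008), no. 2.
\bibitem[HL]{HL} R.B. Howlett and G.I. Lehrer: {\it On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra {\bf 165} (1994), 172--183.
\bibitem[K]{Kim} J.-L. Kim: {\it Supercuspidal representations: an exhaustion theorem}, J. Amer. Math. Soc. {\bf 20} (2007), 273--320.
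\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu: {\it Construction of tame types}, in Representation theory, number theory, and invariant theory, Progr. Math. {\bf 323}, Birkh\"auser, 2017, 337--357.
\bibitem[MS]{MS} R. Meyer and M. Solleveld: {\it Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. {\bf 647} (2010), 115--150.
\bibitem[MP]{MP} A. Moy and G. Prasad: {\it Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. {\bf 71} (1996), 98--121.
\bibitem[Yu]{Yu} J.-K. Yu: {\it Construction of tame supercuspidal representations}, J. Amer. Math. Soc. {\bf 14} (2001), 579--622.
\end{thebibliography}
\end{document}
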